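\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\pimin}{\underline{\pi}}
\newcommand{\clo}{\underline{c}}
\newcommand{\chigh}{\overline{c}}
\newcommand{\UCB}{\mathrm{UCB}}

\title{Optimal Auditing of Algorithmic Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a regulator who audits a pricing algorithm for collusion by testing, from its logs, whether its calibrated regret is low. For $k$ price levels, each explored with probability at least $\pimin$, \citet{HLZ} separate regret $\eps$ from regret $2\eps$ with confidence $1-\alpha$ in $O(k^2\log(k/\alpha)/(\pimin^2\eps^2))$ rounds. This paper shows that, for $\pimin\le 1/(2k)$, the optimal number of rounds in the worst case over price sets is
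\[
\Theta\left(\frac{k\log\min\{k,1/\eps\}+\log(1/\alpha)}{\pimin\,\eps^2}\right).
\]
The lower bound applies to every test. The upper bound is attained by a test that pools observations from neighboring prices and does not need to know $\pimin$. On evenly spaced prices this test also makes optimal use of a given exploration budget. It can be run continually, and an algorithm whose regret vanishes in all environments eventually passes it with no added exploration.
\end{abstract}

\section{Introduction}

Pricing algorithms that compete with each other can settle on supra-competitive prices without communicating \citep{Calvano}. \citet{HLZ} proposed that a regulator respond by auditing the data that the algorithms log. A seller is plausibly non-collusive if her calibrated regret is low for some cost in a given range, and she is asked to demonstrate this with a statistical test.

The burden of such a rule depends on how much data the test needs. Suppose that there are $k$ prices in $[0,1]$ and that each is posted with probability at least $\pimin$ in each round. The main theorem of \citet{HLZ} gives a test that separates regret $\eps$ from regret $2\eps$, with error probability $\alpha$, in
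\begin{equation}\label{eq:old}
O\left(\frac{k^2\log(k/\alpha)}{\pimin^2\eps^2}\right)
\end{equation}
rounds. They ask whether fewer rounds suffice, whether the restrictions on the seller's algorithm can be removed, and whether the audit can run without a fixed horizon. \citet{HWZ} extend the audit to price distributions without full support, and again pose the improvement of the sample complexity as an open question.

This paper determines the sample complexity up to an absolute constant and addresses the other two questions with the same test. Write $m=\min\{k,1/\eps\}$. The test has two groups of properties.
\begin{itemize}
\item Statistical properties:
\begin{itemize}
\item (optimal sample complexity) It needs $O((k\log m+\log(1/\alpha))/(\pimin\eps^2))$ rounds, which improves \eqref{eq:old} by a factor of order at least $k/\pimin\ge k^2$. For $\pimin\le1/(2k)$ and worst-case price sets, no test does better (Theorem~\ref{thm:main}).
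\item (optimal exploration) If the seller devotes total probability $\rho\le\eps$ to exploration, it needs $O(m(k\log m+\log(1/\alpha))/(\rho\eps^2))$ rounds. On evenly spaced prices, no test does better under any fixed allocation of this budget (Theorem~\ref{thm:budget}).
\end{itemize}
\item Regulatory properties:
\begin{itemize}
\item (continuing) Its confidence bound can be made valid at all horizons at once (Corollary~\ref{cor:anytime}).
\item (permissive) Up to an additive $\eps$, it certifies whatever any sufficiently reliable test certifies. In particular, an algorithm whose regret vanishes in all environments eventually passes without being modified (Theorem~\ref{thm:permissive} and Corollary~\ref{cor:good}).
\end{itemize}
\end{itemize}

The lower bound is the main technical contribution. An auditor only has to estimate one number, so one might expect auditing to be easier than learning how the seller should have priced. We show that it is not. We construct two sellers in the same i.i.d.\ market, one with high regret and one with low regret, whose logs have \emph{exactly} the same distribution. The construction works until the logs are long enough to start revealing the first seller's profitable deviations.

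\subsection{Related literature}

The framework, the transcript and the use of an upper confidence bound are from \citet{HLZ}, who build on the inference of costs from no-regret play by \citet{NST}. Regret-based regulation is also discussed by \citet{CO}, and \citet{Hartline26} surveys the area. The closest later work is that of \citet{HWZ}. They assign to prices outside the support of the seller's distribution the most pessimistic demand compatible with the data, and they prove a permissiveness property for this rule. Our estimator is a finite-sample form of their idea: it also treats pessimistically the prices whose probability is positive but too small to be useful. This is what frees Theorem~\ref{thm:permissive} from any assumption on the probabilities.

Several tools in the upper bound are standard in bandit learning. Controlling the variance of a propensity score estimator, rather than its range, saves a factor $1/\pimin$ \citep{BLLRS}. Estimators with a one-sided bias give confidence bounds without forced exploration \citep{Neu}. Monotonicity of demand has been used to bound outcomes at unobserved prices by \citet{BWQ}. Rounding prices down to a grid, and hiding a small bump in a flat revenue curve, go back to \citet{KL}.

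For i.i.d.\ contextual bandits, estimating the optimal value can take fewer samples than learning a good policy \citep{KVB}. Our lower bound excludes such a saving for audits. It uses the classical fact that one law of observations has several Bayesian representations, as a P\'olya urn and a mixture of coins do; see \citet{JKS}.

Time-uniform off-policy inference is developed by \citet{WS}. \citet{GBJ} give anytime tests that detect departures from equilibrium, whereas an audit must certify that there is no large departure. \citet{Wang} finds the instance-optimal rate for certifying that one given policy improves on a logging policy, from i.i.d.\ episodes. We know of no earlier matching bounds for auditing calibrated regret.

\section{Preliminaries}

\subsection{Dynamic Price Competition}

We follow one seller. Her prices lie in a set $\PP\subset[0,1]$ of size $k\ge2$, normalized so that $\max\PP=1$. Her cost lies in a known range $[\clo,\chigh]\subseteq[0,1]$. A \emph{demand function} is a nonincreasing map $\PP\to[0,1]$, and it summarizes the behavior of buyers and rivals. In round $t$ the seller faces a demand function $x^t$, draws a price $p^t$ from a distribution $\pi^t$, and observes $x^t(p^t)$.

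\begin{definition}
A \emph{market process} is a random sequence $(\pi^t,x^t,p^t)_{t\ge1}$ with a filtration $(\FF^t)$ such that $\pi^t$, $x^t$ and all earlier rounds are $\FF^t$-measurable, and $p^t$ has conditional law $\pi^t$ given $\FF^t$. Its \emph{transcript} at horizon $T$ is $(\pi^t,p^t,x^t(p^t))_{t\le T}$.
\end{definition}

As in \citet{HLZ}, demand may react to past prices, and the seller may hold side information about it. For an interval $I$, we abbreviate $\pi^t(\PP\cap I)$ to $\pi^t(I)$. Logarithms are natural.

\subsection{Regret of a Seller}

For a sequence $y=(y^t)$ of real functions on $\PP$, a set $G\subseteq\PP$ and a cost $c$, let
\[
U(y,c)=\frac1T\sum_{t\le T}\sum_{p\in\PP}\pi^t(p)(p-c)y^t(p),\qquad
V_G(y,c)=\max_{\sigma:\PP\to G}\frac1T\sum_{t\le T}\sum_{p\in\PP}\pi^t(p)(\sigma(p)-c)y^t(\sigma(p)).
\]
These are the seller's average payoff under the demands $y$ and her payoff after the best remapping of prices into $G$.

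\begin{definition}
The \emph{calibrated regret} at cost $c$ is $R^T(c)=V_\PP(x,c)-U(x,c)$. The \emph{plausible calibrated regret} is $R^T_*=\min_{c\in[\clo,\chigh]}R^T(c)$.
\end{definition}

\section{Framework for Auditing Regret}

A \emph{test} at horizon $T$ is a possibly randomized map from transcripts to $\{\text{pass},\text{fail}\}$. It may depend on the price set, the cost range and the parameters below. Regret is random when the seller or the market adapts, so the two guarantees of \citet{HLZ} are stated as bounds on the probability of a wrong verdict.

\begin{definition}
A \emph{floor} is a nonnegative measure $\mu$ on $\PP$. Its \emph{budget} is $\mu(\PP)$. A transcript \emph{respects} $\mu$ if $\pi^t(p)\ge\mu(p)$ for all $t\le T$ and $p\in\PP$.
\end{definition}

The minimum exploration requirement $\pimin$ is the floor $\mu\equiv\pimin$.

\begin{definition}
Fix a target regret level $\eps\in(0,1/2]$ and an error probability $\alpha\in(0,1/5]$. A test at horizon $T$ is an \emph{audit for the floor $\mu$} if, for every market process and every $c_0\in[\clo,\chigh]$,
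\begin{itemize}
\item (soundness) $\Pr[\text{pass and }R^T_*\ge2\eps]\le\alpha$;
\item (completeness) $\Pr[\text{fail, the transcript respects }\mu\text{, and }R^T(c_0)\le\eps]\le\alpha$.
\end{itemize}
\end{definition}

Our upper bounds give an audit at every horizon above a threshold, and our lower bounds exclude one at every horizon below a threshold. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Throughout, $m=\min\{k,1/\eps\}$.

\section{Pooled Propensity Score Test}

An audit needs an upper estimate of the demand at each counterfactual price $q$. Demand at any lower price is such an estimate. So when $q$ is posted too rarely, we borrow observations from the prices just below it until they have total probability $\theta$.

\begin{definition}[Pooled estimator]
Fix $\theta\in(0,1]$. Let $F^t(q)=\pi^t([0,q])$ and $I^t(p)=(F^t(p)-\pi^t(p),F^t(p)]$. With $|\cdot|$ denoting length, let
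\[
W^t(q,p)=\frac{\big|I^t(p)\cap(F^t(q)-\theta,F^t(q)]\big|}{\theta},\qquad
\tilde x^t(q)=1-\frac{W^t(q,p^t)}{\pi^t(p^t)}\big(1-x^t(p^t)\big).
\]
\end{definition}

If $\pi^t(q)\ge\theta$, this is the usual propensity score estimator applied to the unsold fraction $1-x^t(q)$. The importance weight never exceeds $1/\theta$, however small the probabilities are.

Monotonicity also lets us consider fewer deviations. Let $h=\eps/5$. Let $G$ consist of the price $1$ and the lowest price of each nonempty set $\PP\cap[jh,(j+1)h)$, $j=0,1,\dots$. Then $|G|\le\min\{k,5/\eps+2\}\le7m$. Put
\[
L=k\log|G|+\log(4/\alpha)=O(k\log m+\log(1/\alpha)).
\]

\begin{definition}[Pooled propensity score test]
Let
\[
\widetilde R^T(c)=V_G(\tilde x,c)-\frac1T\sum_{t\le T}(p^t-c)x^t(p^t),\qquad
\UCB^T=\min_{c\in[\clo,\chigh]}\widetilde R^T(c)+2h.
\]
The test at horizon $T$ uses $\theta=200L/(\eps^2T)$. The verdict is
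\begin{itemize}
\item pass, if $\theta\le1$ and $\UCB^T<2\eps$;
\item fail, otherwise.
\end{itemize}
\end{definition}

The maximum over $\sigma$ splits into one maximum for each price. Hence $\UCB^T$ is the value of a linear program with $k+1$ variables and $O(km)$ constraints.

\begin{definition}
Round $t$ is \emph{covered} if $\pi^t([q-h,q])\ge\theta$ for every price $q>h$. The fraction of the first $T$ rounds that are not covered is denoted $f^T$.
\end{definition}

\begin{theorem}[Confidence bound]\label{thm:ucb}
Fix $\theta\in(0,1]$ and a market process. With probability at least $1-\alpha$, for all $T\ge200L/(\theta\eps^2)$,
\begin{equation}\label{eq:ucb}
R^T_*\le\UCB^T\le R^T_*+\tfrac45\eps+f^T.
\end{equation}
\end{theorem}

The left inequality requires no exploration. A seller who explores too little can only raise her own confidence bound. The right inequality gives the upper half of our main theorem.

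\begin{theorem}[Optimal sample complexity]\label{thm:main}
Let $k\ge2$ and $0<\pimin\le1/k$.
\begin{enumerate}
\item For every price set and cost range, the pooled test is an audit for the floor $\pimin$ at every horizon $T\ge200L/(\pimin\eps^2)$.
\item Suppose that $\pimin\le1/(2k)$, $\eps\le1/512$ and $\clo=0$. There is a set of $k$ prices on which every audit for the floor $\pimin$ has horizon
\[
T=\Omega\left(\frac{k\log m+\log(1/\alpha)}{\pimin\,\eps^2}\right).
\]
\end{enumerate}
\end{theorem}

The lower bound holds for every $\chigh$, including $\chigh=0$, where the cost is known. Some restriction such as $\pimin\le1/(2k)$ is needed. At $\pimin=1/k$ every $\pi^t$ is uniform, only constant remappings matter, and the term $k\log m$ drops to $\log m$.

The idea behind the term $k\log m$ is as follows. Revenue is flat on average, but there are about $m$ high prices at which demand receives small independent shocks. Time is divided into about $k$ blocks, each with its own two low prices. In each round the seller looks at one shock and uses it to choose between the block's two prices. A \emph{persistent} seller looks at the same secret shock throughout a block. Her prices carry information that she fails to exploit, so her regret is high. A \emph{resampling} seller chooses afresh in each round which shock to look at, using the posterior that an auditor would hold about the persistent seller's secret. The two sellers have the same transcript law. As long as the posterior is close to the prior, the resampling seller's prices carry almost no information, so her regret is low. This remains the case for order $\log m/(\pimin\eps^2)$ rounds in each block.

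Exploration is itself costly. The augmentation of \citet{HLZ} may add as much regret as the budget of the floor, so budgets $\rho\le\eps$ are the ones of interest. A regulator would like to know how such a budget is best spent.

\begin{theorem}[Optimal exploration]\label{thm:budget}
There is an absolute constant $\eps_0>0$ such that the following holds for $0<\rho\le\eps\le\eps_0$. Let
\[
T^*=\frac{m\,(k\log m+\log(1/\alpha))}{\rho\,\eps^2}.
\]
\begin{enumerate}
\item On every price set, the pooled test is an audit for the floor that spreads $\rho$ evenly over $G$, at all horizons above $O(T^*)$. On $\PP=\{1/k,2/k,\dots,1\}$, the same is true for the floor $\pimin=\rho/k$.
\item On $\PP=\{1/k,2/k,\dots,1\}$ with $\clo=0$, every audit for any floor of budget at most $\rho$ has horizon $\Omega(T^*)$.
\end{enumerate}
\end{theorem}

At $\rho=\eps$, the bound \eqref{eq:old} is of order $k^4/\eps^4$, ignoring logarithms. The optimal order is $\min\{k^2/\eps^3,\,k/\eps^4\}$.

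Theorem~\ref{thm:ucb} is already uniform in time for a fixed $\theta$. Letting $\theta$ decrease gives an audit that needs neither a horizon nor a floor.

\begin{corollary}[Continuing audit]\label{cor:anytime}
For $2^j\le T<2^{j+1}$, compute $\UCB^T$ and $f^T$ with
\[
\theta_j=\frac{200\,\big(L+\log((j+1)(j+2))\big)}{\eps^2\,2^j}.
\]
With probability at least $1-\alpha$, inequality \eqref{eq:ucb} holds at every $T$ for which $\theta_j\le1$. Moreover, $f^T\to0$ whenever $t\min_p\pi^t(p)/\log\log t\to\infty$.
\end{corollary}

For comparison, the consistency theorem of \citet{HLZ} does not apply when $\min_p\pi^t(p)$ is of order $t^{-1/2}$.

Finally, consider sellers who respect no floor. The pooled test may fail such a seller although her regret is low. The next theorem shows that, in that case, no highly reliable test could have certified her either.

\begin{theorem}[Permissiveness]\label{thm:permissive}
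Let $n=600kL/\eps^2$, $T\ge15n/\eps$ and $r\ge0$. Let $\Psi$ be any test at horizon $T$ such that $\Pr[\Psi\text{ passes and }R^T_*>r]\le\beta$ for every market process. Then for every market process, the confidence bound of the pooled test satisfies
\[
\Pr\big[\Psi\text{ passes and }\UCB^T\ge r+\eps\big]\le2\alpha+2(20/\eps)^n\beta .
\]
\end{theorem}

The coefficient of $\beta$ is large, but it depends neither on $T$ nor on the probabilities in the transcript. This has a consequence for learning algorithms. Here an \emph{algorithm} computes $\pi^t$ from its earlier transcript. An \emph{environment} chooses $x^t$, possibly at random, as a function of the earlier rounds.

\begin{corollary}[Audit compatibility without augmentation]\label{cor:good}
Suppose that an algorithm satisfies $\E[R^T(c_0)]\le r_T$ in every environment, where $c_0\in[\clo,\chigh]$ and $r_T\to0$. Then it fails the pooled test with probability at most $2\alpha+o(1)$ as $T\to\infty$, uniformly over environments.
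\end{corollary}

\section{Conclusion}

This paper determines the sample complexity of auditing calibrated regret up to constant factors, both under a minimum exploration probability and under an exploration budget. One test attains both bounds. We have not tried to optimize the constants.

Some questions remain. The lower bounds concern worst-case price sets and evenly spaced prices, and other price sets may be easier to audit. We have not determined the transition as $\pimin$ moves from $1/(2k)$ to $1/k$. Corollary~\ref{cor:good} is only qualitative: when $r_T$ decays polynomially, its proof gives a horizon that is exponential in $k$ and $1/\eps$. It would be useful to know which algorithms pass in polynomial time without respecting a floor.

\appendix
\section{Proofs}

\subsection{Theorem \ref{thm:ucb}}

\begin{fact}[Ville's inequality]
A nonnegative supermartingale that starts at $1$ ever exceeds $a>0$ with probability at most $1/a$.
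\end{fact}

Let $\bar x^t(q)=\E[\tilde x^t(q)\mid\FF^t]$. Define
\[
\bar R^T(c)=V_\PP(\bar x,c)-U(x,c),\qquad \bar R^T_*=\min_{c\in[\clo,\chigh]}\bar R^T(c).
\]

\begin{lemma}\label{lem:xbar}
The function $\bar x^t$ is a demand function, and $\bar x^t\ge x^t$. If $a\le q$ are prices with $\pi^t([a,q])\ge\theta$, then $\bar x^t(q)\le x^t(a)$. In particular, $\bar x^t(q)=x^t(q)$ whenever $\pi^t(q)\ge\theta$.
\end{lemma}

\begin{proof}
Define $X(u)=x^t(p)$ for $u\in I^t(p)$, and $X(u)=1$ for $u\le0$. Then $X:(-\infty,1]\to[0,1]$ is nonincreasing, and
\[
\bar x^t(q)=1-\sum_pW^t(q,p)(1-x^t(p))=\frac1\theta\int_{F^t(q)-\theta}^{F^t(q)}X(u)\,du.
\]
So $\bar x^t$ is nonincreasing with values in $[0,1]$. For $u\le F^t(q)$ we have $X(u)\ge x^t(q)$. If $\pi^t([a,q])\ge\theta$, the range of integration lies in the union of the $I^t(p)$ with $a\le p\le q$, where $X\le x^t(a)$.
\end{proof}

\begin{lemma}\label{lem:bias}
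For every $c\in[0,1]$,
\[
R^T(c)\le\bar R^T(c)\le R^T(c)+h+f^T
\qquad\text{and}\qquad
V_\PP(\bar x,c)-h\le V_G(\bar x,c)\le V_\PP(\bar x,c).
\]
\end{lemma}

\begin{proof}
The price $1$ has nonnegative payoff under any demand function. So an optimal remapping for $V_\PP(x,c)$ may be taken to use only prices $q\ge c$. Since $\bar x^t\ge x^t$, this gives $R^T(c)\le\bar R^T(c)$.

For each price $q$, let $a(q)=1$ if $q\le c+h$. Otherwise let $a(q)$ be the lowest price in $[q-h,q]$. We claim that for every $t$,
\[
(q-c)\bar x^t(q)\le(a(q)-c)\,x^t(a(q))+h+\ind[t\text{ is not covered}].
\]
If $q\le c+h$, the left side is at most $h$. Otherwise $q>h$ and $a(q)>c$. In a covered round the claim then follows from Lemma~\ref{lem:xbar}, and in an uncovered round the left side is at most $1$. Composing a remapping with $a(\cdot)$ gives $V_\PP(\bar x,c)\le V_\PP(x,c)+h+f^T$.

For the last statement, let $g(q)=1$ if $q\le c$. Otherwise let $g(q)$ be an element of $G\cap[q-h,q]$. As $\bar x^t$ is a demand function, $(q-c)\bar x^t(q)\le(g(q)-c)\bar x^t(g(q))+h$. Now compose with $g(\cdot)$.
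\end{proof}

\begin{lemma}\label{lem:conc}
With probability at least $1-\alpha$, for all $T\ge8L/(\theta h^2)$,
\begin{equation}\label{eq:sandwich}
\bar R^T_*\le\UCB^T\le\bar R^T_*+3h.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma:\PP\to G$ and a cost $c$, and let
\[
Z^t=\sum_p\pi^t(p)(\sigma(p)-c)\big(1-\tilde x^t(\sigma(p))\big)+(p^t-c)x^t(p^t),\qquad z^t=\E[Z^t\mid\FF^t].
\]
Since $0\le1-\tilde x^t(q)\le(1-x^t(p^t))/\theta$ and $\theta\le1$, we have $|Z^t|\le1/\theta$. Since $\E[1-\tilde x^t(q)\mid\FF^t]\le1$, we have $\E[|Z^t|\mid\FF^t]\le2$. Hence $\E[(Z^t)^2\mid\FF^t]\le2/\theta$.

Take $\lambda=\pm\theta h/4$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
\[
\E\big[e^{\lambda(Z^t-z^t)}\mid\FF^t\big]\le e^{2\lambda^2/\theta}.
\]
So $\exp(\lambda\sum_{t\le T}(Z^t-z^t)-2\lambda^2T/\theta)$ is a supermartingale. Apply Ville's inequality with $a=e^L$ to both signs of $\lambda$, all $|G|^k$ remappings, and $c\in\{\clo,\chigh\}$. With probability at least $1-4|G|^ke^{-L}=1-\alpha$, for all of these and all $T\ge8L/(\theta h^2)$,
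\[
\Big|\frac1T\sum_{t\le T}(Z^t-z^t)\Big|\le\frac h2+\frac{4L}{\theta hT}\le h.
\]
The sum is affine in $c$, so the bound extends to all $c\in[\clo,\chigh]$.

Let $A^t=\sum_p\pi^t(p)(\sigma(p)-c)$. Then
\[
\widetilde R^T(c)=\max_\sigma\frac1T\sum_{t\le T}(A^t-Z^t),\qquad
V_G(\bar x,c)-U(x,c)=\max_\sigma\frac1T\sum_{t\le T}(A^t-z^t).
\]
These differ by at most $h$. By Lemma~\ref{lem:bias}, $\bar R^T(c)-2h\le\widetilde R^T(c)\le\bar R^T(c)+h$. Minimizing over $c$ finishes the proof.
\end{proof}

Since $h=\eps/5$, Lemmas~\ref{lem:bias} and~\ref{lem:conc} together give Theorem~\ref{thm:ucb}. \qed

\subsection{Upper bounds in Theorems \ref{thm:main} and \ref{thm:budget}}

The test is sound by the left inequality of \eqref{eq:ucb}. Suppose that a floor satisfies $\mu([q-h,q])\ge\gamma$ for all prices $q>h$, where $0<\gamma\le1$. Let $T\ge200L/(\gamma\eps^2)$, so that $\theta\le\gamma$. A transcript that respects $\mu$ then has $f^T=0$. If also $R^T(c_0)\le\eps$, then \eqref{eq:ucb} gives $\UCB^T\le9\eps/5$, and the seller passes. It remains to find $\gamma$.
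\begin{itemize}
\item For $\mu\equiv\pimin$, take $\gamma=\pimin$.
\item For the floor that spreads $\rho$ evenly over $G$, take $\gamma=\rho/(7m)$, since each interval $[q-h,q]$ meets $G$.
\item For $\mu\equiv\rho/k$ on $\{1/k,\dots,1\}$, take $\gamma=\rho/(5m)$, since for $q>h$ the interval $[q-h,q]$ contains $\lfloor kh\rfloor+1\ge\max\{1,kh\}$ prices. \qed
\end{itemize}

\subsection{Lower bounds in Theorems \ref{thm:main} and \ref{thm:budget}}

\begin{fact}[Le Cam's inequality; see \citealp{Tsy}, Chapter 2]
For probability laws $P_0,P_1$ and any test, $P_0[\text{fail}]+P_1[\text{pass}]\ge\frac12\big(\int\sqrt{dP_0\,dP_1}\big)^2$.
\end{fact}

\begin{fact}[Azuma--Hoeffding maximal inequality]
Let $S_1,\dots,S_M$ each be a sum of $n$ martingale differences, where each difference lies conditionally in an interval of length $2$. Then $\E\max_i|S_i|\le\sqrt{2n\log(2M)}$.
\end{fact}

Assume that $\clo=0$ and $\eps\le1/512$, and put $w=128\eps\le1/4$. Call a price \emph{low} if it lies in $[1/4,1/2]$. A \emph{target set} is a set $\BB\subseteq\PP\cap[3/4,1]$ whose elements are at least $2w$ apart. The neighborhoods $\NN(b)=\PP\cap(b-w,b+w)$, for $b\in\BB$, are disjoint and contain no low price. Both lower bounds follow from one lemma.

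\begin{lemma}\label{lem:lower}
There is an absolute constant $\kappa>0$ with the following property. Let $\mu$ be a floor with $\mu(\PP)\le1/2$ and $\mu([0,1/4))\le\eps$. Suppose that there are $K\ge1$ low prices, and a target set $\BB$ of size $M\ge1$ with $\mu(\NN(b))\le\Gamma$ for all $b\in\BB$, where $\Gamma>0$. Then the horizon of every audit for $\mu$ satisfies
\begin{enumerate}
\item[(a)] $T=\Omega\big(\log(1/\alpha)/(\Gamma\eps^2)\big)$;
\item[(b)] $T=\Omega\big(\lfloor K/2\rfloor\log(2M)/(\Gamma\eps^2)\big)$, provided that $\Gamma\eps\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Gamma\le1/2$. For a low price $s$, let $\pi_s$ be the distribution obtained from $\mu$ by adding the remaining mass $1-\mu(\PP)\ge1/2$ at $s$. It respects $\mu$ and gives each $\NN(b)$ probability at most $\Gamma$.

\paragraph{Demand functions.}
Let
\[
d(q)=\frac{1}{\max\{1,4q\}},\qquad \tau_b(q)=\frac{(w-|q-b|)_+}{8}.
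\]
All demands will have the form
\begin{equation}\label{eq:demand}
x^t=\zeta^td+\sum_{b\in\BB}\omega^t_b\tau_b,\qquad \zeta^t\in[1/2,1],\quad\omega^t_b\in\{-1,0,1\}.
\end{equation}
The second term vanishes on $[0,1/2]$ and is $\frac18$-Lipschitz. The first has slope at most $-\frac18$ on $[1/4,1]$. So $x^t$ is nonincreasing. Also $x^t(0)\le1$ and $x^t(1)\ge\frac18-\frac w8>0$, so it is a demand function. We will use three observations.
\begin{itemize}
\item The term $\zeta^td$ yields revenue $\zeta^t\min\{q,1/4\}$ at price $q$. It therefore contributes at most $\frac14\mu([0,1/4))\le\eps/4$ to the gain of any remapping at cost $0$, when the seller uses distributions $\pi_s$.
\item At cost $0$, moving from a low price $s$ to a target $b$ gains $16\eps\,b\,\omega^t_b$.
\item At cost $c\ge0$, the same move gains an additional $c(x^t(s)-x^t(b))\ge0$.
\end{itemize}

The $\zeta^t$ are i.i.d.\ with density $\varphi(y)=96\,(1/4-|y-3/4|)_+^2$. The squared $L^2$ norm of the derivative of $\sqrt\varphi$ is $48$. Hence for every shift $v$,
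\begin{equation}\label{eq:shift}
\int\Big(\sqrt{\varphi(y)}-\sqrt{\varphi(y-v)}\Big)^2dy\le48v^2.
\end{equation}
At a price $q\in\NN(b)$, the observation divided by $d(q)$ is $\zeta^t+\omega^t_b\tau_b(q)/d(q)$, and $0\le\tau_b(q)/d(q)\le w/2$.

\paragraph{Part (a).}
Fix a low price $s$ and a target $b$, and let $\pi^t=\pi_s$ in all rounds. Under $P_0$ let $x^t=\zeta^td$. Under $P_1$ let $x^t=\zeta^td+\tau_b$. By the three observations, $R^T(0)\le\eps/4$ always under $P_0$, and $R^T_*\ge\frac12\cdot\frac34\cdot16\eps=6\eps$ always under $P_1$.

The two laws of a round's record differ only when $p^t\in\NN(b)$. By \eqref{eq:shift}, their Hellinger affinity is at least $1-6\Gamma w^2\ge e^{-12\Gamma w^2}$. Affinity is multiplicative over independent rounds, so Le Cam's inequality gives $2\alpha\ge\frac12e^{-24T\Gamma w^2}$. Thus $T\ge\log(1/(4\alpha))/(24\Gamma w^2)$. This proves (a), because $\alpha\le1/5$.

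\paragraph{Part (b): blocks.}
Let
\[
n_0=\big\lceil2^{19}\log(2M)\big\rceil,\qquad
n_1=\left\lfloor\frac{2^{-18}\log(1+M)}{48\,\Gamma w^2}\right\rfloor.
\]
We have $\log(2M)\le M\le1/\eps$, so $1/(\Gamma\eps^2)\ge\log(2M)/\kappa$. For a small enough $\kappa$, part (a) therefore gives $T\ge n_0$, and we also have $n_1\ge2n_0$. It suffices to derive a contradiction from $T\le\lfloor K/2\rfloor n_1$.

Split the rounds into $\lceil T/n_1\rceil$ consecutive blocks whose lengths differ by at most one. Every length lies in $[n_0,n_1]$. Give block $j$ two low prices $s(j,+1)$ and $s(j,-1)$, with all of these prices distinct.

\paragraph{Part (b): two sellers.}
The market is i.i.d.: demand is given by \eqref{eq:demand}, with independent uniform signs $\omega^t_b\in\{\pm1\}$. In round $t$ of block $j$, the seller picks a \emph{label} $(b^t,\eta^t)\in\BB\times\{\pm1\}$ independently of the current demand. She then observes the signal $\xi^t=\eta^t\omega^t_{b^t}$ and uses $\pi^t=\pi_{s(j,\xi^t)}$. The round's entry in the transcript is equivalent to the record $(\xi^t,p^t,x^t(p^t))$. Within block $j$, let $Q_\ell$ be the law of this record given the label $\ell$.
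\begin{itemize}
\item The \emph{persistent} seller draws an independent uniform label $(B_j,S_j)$ for each block $j$ and uses it throughout the block.
\item The \emph{resampling} seller draws a fresh label from $\nu^t$ in round $t$. Here $\nu^t$ is the function of the block's earlier records that gives the posterior law of $(B_j,S_j)$ for the persistent seller.
\end{itemize}
For either seller, the conditional law of the next record given all earlier records is $\sum_\ell\nu^t(\ell)Q_\ell$. By induction, their transcripts have the same law.\footnote{The signal $\xi^t$ is a fair coin, independent of the label and the past. So the same two processes arise if the seller has no side information and simply flips this coin, while an adaptive environment picks the label, sees $\pi^t$, and sets $\omega^t_{b^t}=\eta^t\xi^t$.}

\paragraph{Part (b): the persistent seller has high regret.}
Condition on the labels. Remap $s(i,S_i)$ to $B_i$ for every block $i$, and leave the other prices unchanged. At every cost $c\ge0$, the gain in round $t$ is at least
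\[
Y^t=16\eps\sum_i\pi^t\big(s(i,S_i)\big)\,B_i\,\omega^t_{B_i}.
\]
The $Y^t$ are independent, and $|Y^t|\le16\eps$. The part of $\pi^t$ that comes from $\mu$ contributes zero to the mean. In block $j$, the remaining mass is on $s(j,S_j)$ exactly when $\omega^t_{B_j}=1$. Hence $\E Y^t\ge16\eps\cdot\frac12\cdot\frac12\cdot\frac34=3\eps$. By Chebyshev's inequality,
\begin{equation}\label{eq:high}
\Pr[R^T_*<2\eps]\le256/T\le1/4.
\end{equation}

\paragraph{Part (b): the posterior moves slowly.}
Let $D^t=\max_b|\nu^t(b,+1)-\nu^t(b,-1)|$. We show that $\E D^t\le2^{-9}$. This expectation is the same for both sellers, so we compute it for the persistent one.

Let $Q$ be the law of a record in the given block when $\xi^t$ is a fair coin independent of the demand. The pair $(\xi^t,p^t)$ has the same law under $Q$ and $Q_{(b,\eta)}$. The conditional laws of the observed demand also agree, unless $p^t\in\NN(b)$. In that case, after division by $d(p^t)$, the observation has one of two densities $\varphi_+,\varphi_-$ under $Q_{(b,\eta)}$, and it has density $(\varphi_++\varphi_-)/2$ under $Q$. Here $\varphi_+$ and $\varphi_-$ are translates of $\varphi$ at distance at most $w$. By \eqref{eq:shift}, the conditional $\chi^2$ divergence is
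\[
\frac12\int\frac{(\varphi_+-\varphi_-)^2}{\varphi_++\varphi_-}\le\int\big(\sqrt{\varphi_+}-\sqrt{\varphi_-}\big)^2\le48w^2.
\]
Thus $\chi^2(Q_\ell\,\|\,Q)\le48\Gamma w^2$ for every label $\ell$.

Suppose that $i\le n_1$ records of the block precede round $t$. Let $\Lambda_\ell=dQ_\ell^{\otimes i}/dQ^{\otimes i}$. Then
\[
\E_Q(\Lambda_\ell-1)^2\le e^{48n_1\Gamma w^2}-1\le(1+M)^{2^{-18}}-1\le2^{-18}M.
\]
The records have density $\frac1{2M}\sum_\ell\Lambda_\ell$ with respect to $Q^{\otimes i}$, and $\nu^t(\ell)$ is proportional to $\Lambda_\ell$. Therefore
\begin{align*}
\E D^t&=\frac1{2M}\,\E_Q\max_b\big|\Lambda_{(b,+1)}-\Lambda_{(b,-1)}\big|\\
&\le\frac1{2M}\Big(\sum_b\E_Q\big(\Lambda_{(b,+1)}-\Lambda_{(b,-1)}\big)^2\Big)^{1/2}
\le\frac{\sqrt{4M\cdot2^{-18}M}}{2M}=2^{-9}.
\end{align*}

\paragraph{Part (b): the resampling seller has low regret.}
Let
\[
H=\frac1T\sum_j\sum_{\xi=\pm1}\max_{b\in\BB}\Big|\sum_{t\in\text{block }j}\ind[\xi^t=\xi]\,\omega^t_b\Big|.
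\]
The distribution $\pi^t$ is constant over the rounds that share a block and a signal. At each price $q$, at most one $\tau_b(q)$ is nonzero, and $q\tau_b(q)\le16\eps$. So the second term of \eqref{eq:demand} contributes at most $16\eps H$ in absolute value to the seller's average revenue, both before and after any remapping. With the first observation, this gives
\[
R^T(0)\le\eps/4+32\eps H.
\]

We have $\ind[\xi^t=\xi]=(1+\xi\eta^t\omega^t_{b^t})/2$. So, given all earlier rounds, the term $\ind[\xi^t=\xi]\,\omega^t_b\in[-1,1]$ has mean
\[
\frac\xi2\big(\nu^t(b,+1)-\nu^t(b,-1)\big),
\]
which is at most $D^t/2$ in absolute value. Subtract these means and apply the maximal inequality to each block and signal. Since every block has length at least $n_0$,
\[
\E H\le2\sqrt{\frac{2\log(2M)}{n_0}}+2^{-9}\le\frac3{512}.
\]
By Markov's inequality,
\begin{equation}\label{eq:low}
\Pr[R^T(0)>\eps]\le\Pr[H>3/128]\le1/4.
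\end{equation}

By soundness and \eqref{eq:high}, the persistent seller passes with probability at most $1/4+\alpha$. By completeness and \eqref{eq:low}, the resampling seller passes with probability at least $3/4-\alpha$. The two probabilities are equal, which contradicts $\alpha\le1/5$.
\end{proof}

\paragraph{Lower bound of Theorem \ref{thm:main}.}
Let $M=\min\{\lfloor k/2\rfloor,\lceil1/(8w)\rceil\}$, so that $M\ge m/1024$ and $\log(2M)=\Omega(\log m)$. Let $\PP$ consist of the targets $1,1-2w,\dots,1-2w(M-1)$ and any $K=k-M\ge k/2$ low prices. Then $\NN(b)=\{b\}$, and Lemma~\ref{lem:lower} applies with $\Gamma=\pimin$.

If $k\ge\max\{4,1/\kappa\}$, then $\Gamma\eps\le\kappa$ and $\lfloor K/2\rfloor=\Omega(k)$, so parts (a) and (b) together give the bound. For smaller $k$, we have $k\log m=O(1)$, and part (a) suffices. \qed

\paragraph{Lower bound of Theorem \ref{thm:budget}.}
Let $\mu$ have budget at most $\rho\le\eps$. The grid has $K\ge\max\{1,\lfloor k/4\rfloor\}$ low prices. Let $\Delta=\lceil2wk\rceil/k\le257/m$. The prices $1,1-\Delta,1-2\Delta,\dots$ that are at least $3/4$ form a target set of size $M'\ge m/1028$. Their neighborhoods are disjoint, so at least half of them satisfy $\mu(\NN(b))\le2\rho/M'$.

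Apply Lemma~\ref{lem:lower} to these targets, with $M\ge m/2056$ and $\Gamma=2056\rho/m$. We have $\Gamma\eps\le1028\eps^2\le\kappa$ if $\eps_0$ is small enough. For $k\ge8$, parts (a) and (b) give $T=\Omega(T^*)$. For $k<8$, part (a) suffices. \qed

\subsection{Corollary \ref{cor:anytime}}

For each $j\ge0$ with $\theta_j\le1$, apply Theorem~\ref{thm:ucb} with $\theta_j$ and error probability $\alpha/((j+1)(j+2))$. Its conclusion holds for all $T\ge2^j$, and the error probabilities sum to at most $\alpha$.

For fixed $k,\eps,\alpha$, the value $\theta_j$ used at horizon $T$ is at most a constant times $(\log\log T)/T$. Under the stated condition, for large $T$, every round $t\in[\sqrt T,T]$ therefore has $\min_p\pi^t(p)\ge\theta_j$. Hence $f^T\le T^{-1/2}$ for large $T$. \qed

\subsection{Theorem \ref{thm:permissive}}

Here $\theta=200L/(\eps^2T)\le1$ and $k\theta T=n/3$. Call round $t$ \emph{rare} if $\pi^t(p^t)<\theta$, and let $N$ be the number of rare rounds. Given $\FF^t$, round $t$ is rare with probability at most $k\theta$. Thus
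\[
\E e^N\le(1+(e-1)k\theta)^T\le e^{2n/3},\qquad\text{so}\qquad\Pr[N>n]\le e^{-n/3}\le\alpha.
\]
Let $A$ be the event that $\Psi$ passes, $\UCB^T\ge r+\eps$, $N\le n$, and \eqref{eq:sandwich} holds. By Lemma~\ref{lem:conc}, it suffices to show that $\Pr[A]\le2(20/\eps)^n\beta$.

Toss an independent coin for each round, with probability of heads $\delta=h/4=\eps/20$. Let $y^t=x^t$ on heads and $y^t=\bar x^t$ on tails. By Lemma~\ref{lem:xbar}, $(\pi^t,y^t,p^t)$ is a market process once the coins are added to the filtration. Run $\Psi$ on both processes with the same internal randomness.

Let $E$ be the event that all rare rounds have heads and at most $2\delta T$ other rounds have heads. Given the original process and the randomness of $\Psi$, Markov's inequality shows that $E$ has probability at least $\delta^N/2$. Hence $\Pr[A\cap E]\ge\delta^n\Pr[A]/2$.

On $E$ the two transcripts are equal, because $\bar x^t(p^t)=x^t(p^t)$ in rounds that are not rare. So on $A\cap E$, the test $\Psi$ passes the new process. On this event $y^t=\bar x^t$ in all but $n+2\delta T$ rounds. Moreover, $y^t$ differs from $x^t$ only at prices of probability less than $\theta$. So for every cost $c$,
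\[
V_\PP(y,c)-U(y,c)\ge\bar R^T(c)-\frac nT-2\delta-k\theta=\bar R^T(c)-\frac{4n}{3T}-\frac h2\ge\bar R^T(c)-h,
\]
where the last step uses $T\ge3n/h$. By \eqref{eq:sandwich}, the plausible regret of the new process is at least $\UCB^T-4h\ge r+h>r$. The hypothesis on $\Psi$ now gives $\Pr[A\cap E]\le\beta$, as required. \qed

\subsection{Corollary \ref{cor:good}}

Let $\Psi$ pass a transcript exactly when each $\pi^t$ is the distribution that the algorithm prescribes after the earlier rounds.

Given any market process, define an environment as follows. In each round it draws a pair $(\pi^t,x^t)$ from the process's conditional law given the earlier rounds. It supplies $x^t$ as long as all drawn distributions agree with the algorithm's, and it supplies zero demand after the first disagreement. Until that disagreement, the algorithm's run in this environment has the same law as the market process. Hence, by Markov's inequality, the market process satisfies
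\[
\Pr[\Psi\text{ passes and }R^T_*>\eps]\le r_T/\eps.
\]

Apply Theorem~\ref{thm:permissive} with $r=\eps$ and $\beta=r_T/\eps$. The algorithm's own transcripts always pass $\Psi$. So for $T\ge15n/\eps$, in every environment, it fails the pooled test with probability at most $2\alpha+2(20/\eps)^nr_T/\eps$. Since $n$ does not depend on $T$, this tends to $2\alpha$. \qed

\end{document}
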